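# Relative-Error CUR Decompositions by Resampling the Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drineas, Mahoney, and Muthukrishnan showed that a matrix $A$ can be approximated by a product $CUR$, built from a few of its own columns and rows, with Frobenius error at most $(1+\epsilon)\|A-A_k\|_F$. They derived this from a theorem on solving a least-squares problem using a random sample of its rows. The difficult step is to show that $O(k\log k)$ sampled rows do not collapse any direction of a $k$-dimensional subspace. Their proof, and its later simplifications, obtain this from a matrix concentration theorem.

We give a self-contained proof of their regression, CX, and CUR theorems for both of their sampling procedures. It uses no matrix concentration theorem, trace inequality, matrix exponential, or symmetrization.

The main idea is to run the randomized Kaczmarz iteration on rows redrawn from the sample. To an observer who has not seen the sample, these rows look nearly fresh, so the iteration contracts. Given the sample, the mean iterate is exactly $(I-\alpha M)^T$, where $M$ is the sampled Gram matrix and the exponent is the number of steps. By Jensen's inequality, $M$ is therefore unlikely to have a small eigenvalue.

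## 1 Introduction

The columns and rows of a data matrix usually have a meaning: they may be genes, documents, or customers. Its singular vectors usually do not. This is a reason to seek low-rank approximations made of actual columns and rows. Drineas, Mahoney, and Muthukrishnan [5] proved that such approximations can be almost as accurate as the truncated Singular Value Decomposition (SVD). Their method, "subspace sampling," is now known as leverage score sampling.

Their algorithms are simple, but the analysis rests on a substantial result about sums of random matrices. In this paper we replace that result by a short, direct argument.

### 1.1 Main Results

Throughout, $A\in\mathbb R^{m\times n}$ is nonzero, $A_k$ is a best rank-$k$ approximation to it, $\epsilon\in(0,1]$, and $\delta\in(0,1)$. Logarithms inside $O(\cdot)$ are taken to be at least $1$. Our Theorems 1–5 imply the theorems with the same numbers in [5].

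**Definition 1.** A *CX decomposition* of $A$ is an approximation $CX$ in which $C$ consists of columns of $A$.

**Theorem 1.** *Given $A$ and $1\le k\le\min\{m,n\}$, a randomized algorithm selects at most $c=O(k\log k+k/\epsilon)$ columns $C$ such that, with probability at least $1-\delta$,*
$$\min_X\|A-CX\|_F=\|A-CC^+A\|_F\le(1+\epsilon)\|A-A_k\|_F .$$

**Definition 2.** A *CUR decomposition* of $A$ is an approximation $CUR$ in which $C$ consists of columns of $A$ and $R$ consists of rows of $A$.

**Theorem 2.** *Given $A$ and $1\le k\le\min\{m,n\}$, a randomized algorithm selects at most $c=O(k\log k+k/\epsilon)$ columns $C$, and then at most $r=O(c\log c+c/\epsilon)$ rows $R$, such that, with probability at least $1-\delta$,*
$$\|A-CUR\|_F\le(1+\epsilon)\|A-A_k\|_F .$$
*Here $U$ is a weighted Moore–Penrose inverse of the intersection of $C$ and $R$.*

Three comments relate these statements to [5].

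First, both theorems hold with either of its sampling procedures. That paper uses exactly $O(k^2\log(1/\delta)/\epsilon^2)$ columns, or $O(k\log k\log(1/\delta)/\epsilon^2)$ columns in expectation, and the same expressions in $c$ for the rows. Our counts are within both bounds. The smaller counts are already known (see Section 3).

Second, as in [5], the selected columns and rows are rescaled. The scale factors can be moved into $X$ or $U$.

Third, the algorithms compute the top $k$ singular vectors of $A$ and then perform $O(mn\cdot\mathrm{poly}(k,1/\epsilon)\log(1/\delta))$ further operations. In the convention of [5, Section 5.1], where the sample sizes count as constants, the running time is $O(SVD(A,k))$.

### 1.2 Summary of Main Technical Result

Both theorems follow from Theorem 5, on sampled least squares. Let $M$ be the Gram matrix of the sampled rows of an orthonormal basis, rescaled so that $\mathbf E M=I$. The normal equations express the sampling error as $M^{-1}G$, where $G$ is small by a variance computation. The whole difficulty is to bound the smallest eigenvalue of $M$ from below.

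We do this by forming a product $P$ of $L$ contractions, each associated with a row redrawn from the sample. For a suitable step size $\alpha$,
$$\mathbf E\|P\|_F^2\le k(1-\alpha/2)^L \qquad\text{and}\qquad \mathbf E[P\mid\text{sample}]=(I-\alpha M)^L .$$
The first relation says that $P$ is usually very small. The second says that its conditional mean cannot be that small if $M$ has a small eigenvalue. The product is used only in the analysis.

### 1.3 Outline of the Remainder of the Paper

Section 2 fixes notation, and Section 3 discusses earlier proofs. Sections 4 and 5 deduce the CX and CUR theorems from the regression theorem. Section 6 proves the regression theorem and can be read directly after Section 2. Section 7 concludes.

## 2 Review of Linear Algebra

We write $[m]=\{1,\dots,m\}$, $|x|$ for the Euclidean norm, and $X_{(i)}$ for the $i$-th row of $X$. The notation $X\preceq Y$ means that $Y-X$ is positive semidefinite.

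The matrix $U_A$ contains the left singular vectors of $A$ with nonzero singular values. The smallest and largest of these values are $\sigma_{\min}(A)$ and $\sigma_{\max}(A)$, and $\kappa(A)=\sigma_{\max}(A)/\sigma_{\min}(A)$. If $A^+$ is the Moore–Penrose inverse, then $X=A^+B$ minimizes $\|B-AX\|_F$. The columns of this $X$ lie in the row space of $A$, and those of $B-AX$ are orthogonal to the column space of $A$.

Given a probability distribution $p$ on $[m]$ and a positive integer $r$, the two procedures of [5] construct a sampling and rescaling matrix $S$ from the standard basis vectors $e_i$.

- **Exactly($r$).** Draw $i_1,\dots,i_r$ independently from $p$. Row $s$ of $S$ is $e_{i_s}^T/\sqrt{rp_{i_s}}$.
- **Expected($r$).** Keep each $i$ independently with probability $q_i=\min\{1,rp_i\}$. For each kept $i$, the matrix $S$ has a row $e_i^T/\sqrt{q_i}$. The expected number of rows is at most $r$.

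In either case $S^TS=\mathrm{diag}(w_1,\dots,w_m)$ for a random vector $w\ge0$ of *weights*, and $\mathbf Ew_i=1$ whenever $p_i>0$.

## 3 Relationship with Previous Related Work

### 3.1 Related Work on Least Squares and CUR Decompositions

The proof in [5] compares the pseudoinverse of the sampled basis with its transpose. To reach $O(k\log k)$ samples, it invokes a form of Rudelson's theorem [16], which rests on the noncommutative Khintchine inequality.

Sarlós [17] and Drineas, Mahoney, Muthukrishnan, and Sarlós [6] replaced the pseudoinverse calculation by the normal equations, which also improves $1/\epsilon^2$ to $1/\epsilon$ in the residual bound. The simplest earlier proof we know combines their reduction with the variance bound of [4] and the matrix Chernoff inequality. Larsen and Kolda [11] give a full account for sampling with replacement. We retain the reduction and the variance bound, as well as the passage from regression to CX and CUR in [5], and we prove each of them below.

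Other algorithms select asymptotically fewer columns and rows, using volume sampling [8] or deterministic sparsification together with adaptive sampling [2]. Adaptive randomized pivoting [3] has a short analysis, but its error factor grows with $k$. These results concern different sampling schemes and do not give Theorem 5. See [7] for a recent survey.

### 3.2 Related Work on Sums of Random Matrices

The usual routes to the eigenvalue bound each need a tool for handling noncommuting summands.

| Route | Main ingredients |
|---|---|
| Ahlswede and Winter [1] | Matrix exponential, Golden–Thompson inequality |
| Oliveira [15] | Symmetrization, Golden–Thompson inequality |
| Tropp [20] | Matrix exponential and logarithm, Lieb's concavity theorem |
| Mackey et al. [13] | Exchangeable pairs, a mean value trace inequality |
| Tropp's elementary approach [21] | Symmetrization, a GM–AM trace inequality, a matrix Khintchine inequality |

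Lemmas 1 and 2 below replace this entire layer with conditioning and the inequalities of Jensen and Markov. The *statement* of Lemma 2 is not new: it also follows, with better constants, from the matrix Chernoff inequality. Our contribution is its proof.

### 3.3 Sources of the Ideas Used Here

The one-step contraction in Lemma 2 is that of Strohmer and Vershynin [19] for the randomized Kaczmarz method. General products of random contractions are studied in [9].

It is well known that, given the data, the mean iterate of multi-pass stochastic gradient descent for least squares is the gradient descent iterate [12, 22]. Those papers use the identity to analyze the iteration, whereas we use the iteration to bound the spectrum of the data.

For scalar sums, Impagliazzo and Kabanets [10] derive Chernoff bounds from random subproducts. Steinke and Ullman [18] derive them from the insensitivity of a randomized procedure to a single input, and the second half of Lemma 1 is a comparison of that kind. The work closest in aim is that of Mourtada and Rosasco [14], who avoid matrix concentration for ridge regression. They use a positive regularizer and a well-specified noise model, and neither is available here.

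We are not aware of an earlier proof of the eigenvalue bound by the present argument.

## 4 The Column-Based Matrix Approximation Algorithm

### 4.1 Description of the Algorithm

Define
$$N(k,\epsilon)=\big\lceil k\max\{12\ln(10k),\,320/\epsilon\}\big\rceil=O(k\log k+k/\epsilon).$$

> **Algorithm 1** (from [5]). The input is $A$, $k$, and a sample size $c$.
> 1. Compute the matrix $V_k$ of the top $k$ right singular vectors of $A$, and set $p_i=|(V_k)_{(i)}|^2/k$ for $i\in[n]$.
> 2. Construct $S$ with Exactly($c$) or Expected($c$).
> 3. Return $C=AS^T$.

### 4.2 Statement of the Theorem

**Theorem 3.** *If $c\ge N(k,\epsilon)$, then with probability at least $0.7$ the output of Algorithm 1 satisfies*
$$\|A-CC^+A\|_F\le\sqrt{1+\epsilon}\,\|A-A_k\|_F. \tag{1}$$

*Proof.* Apply Theorem 5 of Section 6, with $\beta=1$ and accuracy $\sqrt\epsilon$, to the problem $\min_X\|A^T-A_k^TX\|_F$. Its optimal value is $\|A-A_k\|_F$, and its sampled solution is $(SA_k^T)^+C^T$. Transposing (4) gives
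$$\|A-C(A_kS^T)^+A_k\|_F\le\sqrt{1+\epsilon}\,\|A-A_k\|_F .$$
The left side is at least $\min_X\|A-CX\|_F=\|A-CC^+A\|_F$. ⋄

*Proof of Theorem 1.* Run Algorithm 1 independently $\lceil\ln(2/\delta)\rceil$ times with sample size $N=N(k,\epsilon)$. Discard any trial that selects more than $20N$ columns. Return the remaining trial with the smallest error, or an arbitrary column if none remains.

By Markov's inequality, a trial is discarded with probability at most $0.05$. It is therefore discarded or violates (1) with probability at most $0.35<1/e$. Hence the output satisfies (1) with probability at least $1-\delta/2$. ⋄

## 5 The Column-Row-Based Matrix Approximation Algorithm

### 5.1 Description of the Algorithm

> **Algorithm 2** (from [5]). The input is $A$, a matrix $C$ of at most $c$ rescaled columns of $A$, and a sample size $r$.
> 1. Set $p_i=|(U_C)_{(i)}|^2/\mathrm{rank}(C)$ for $i\in[m]$. If $C=0$, use any distribution.
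> 2. Construct $S$ with Exactly($r$) or Expected($r$).
> 3. Return $R=SA$ and $U=(SC)^+$.

The matrix $SC$ is the rescaled intersection of the selected columns and rows, so $U$ has the form required in Theorem 2.

### 5.2 Statement of the Theorem

**Theorem 4.** *If $r\ge N(c,\epsilon)$, then with probability at least $0.7$ the output of Algorithm 2 satisfies*
$$\|A-CUR\|_F\le\sqrt{1+\epsilon}\,\|A-CC^+A\|_F. \tag{2}$$

*Proof.* The claim is trivial if $C=0$. Otherwise apply Theorem 5, with rank bound $c$, $\beta=1$, and accuracy $\sqrt\epsilon$, to $\min_X\|A-CX\|_F$. The sampled solution is $(SC)^+SA=UR$. ⋄

*Proof of Theorem 2.* Obtain $C$ as in the proof of Theorem 1. With this $C$, repeat Algorithm 2 in the same way, using sample size $N(c,\epsilon)$ and discarding trials with more than $20N(c,\epsilon)$ rows. Each of (1) and (2) then fails with probability at most $\delta/2$. When both hold, they combine to give the theorem.

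Apart from computing $V_k$, each trial and the evaluation of its error require only products and SVDs of matrices with one dimension at most $\mathrm{poly}(k,1/\epsilon)$. This gives the running time stated in Section 1.1. ⋄

## 6 An Approximation Algorithm for Generalized $\ell_2$ Regression

### 6.1 Description of the Algorithm and Theorem

In this section $A$ has rank at most $k$, the rows of $U_A$ are $u_1^T,\dots,u_m^T$, and $B$ is any matrix with $m$ rows. Put
$$X_{opt}=A^+B,\qquad B^\perp=B-AX_{opt},\qquad \mathcal Z=\|B^\perp\|_F .$$
The algorithm constructs $S$ with Exactly($r$) or Expected($r$) and returns $\tilde X_{opt}=(SA)^+SB$.

**Theorem 5.** *Let $\beta,\epsilon\in(0,1]$, and suppose that*
$$p_i\ge\frac{\beta|u_i|^2}{k}\quad\text{for all } i\in[m],\qquad r\ge\frac k\beta\max\Big\{12\ln(10k),\frac{320}{\epsilon^2}\Big\}. \tag{3}$$
*For either sampling procedure, with probability at least $0.7$,*
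$$\|B-A\tilde X_{opt}\|_F\le\sqrt{1+\epsilon^2}\,\mathcal Z\le(1+\epsilon)\mathcal Z, \tag{4}$$
$$\|X_{opt}-\tilde X_{opt}\|_F\le\frac{\epsilon}{\sigma_{\min}(A)}\,\mathcal Z. \tag{5}$$
*If also $\|U_AU_A^TB\|_F\ge\gamma\|B\|_F$ for some $\gamma\in(0,1]$, then on the same event*
$$\|X_{opt}-\tilde X_{opt}\|_F\le\epsilon\,\kappa(A)\sqrt{\gamma^{-2}-1}\,\|X_{opt}\|_F. \tag{6}$$

Both sample sizes in [5] satisfy (3): $r=3200k^2/(\beta\epsilon^2)$, and $r=O(k\log k/(\beta\epsilon^2))$ with a suitable constant.

### 6.2 Discussion of the Method of Resampling

Suppose that $r$ rows are sampled independently, and that we then draw about $r/2$ times from this sample, with replacement. Given the sample, the new draws are independent and identically distributed. A product of matrices attached to them therefore has as its mean a power of a single matrix, whether or not the factors commute.

If the sample is hidden, each new draw has probability at least one half of reaching a position that has not yet been inspected. It then behaves like a fresh draw from $p$.

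Lemma 1 records these two views of the same draws. It also provides them for Expected($r$), where we allow a blank draw, denoted by $0$.

### 6.3 Proof of Theorem 5

Put $K=k/\beta\ge1$. If $p_i=0$, then $u_i=0$ and row $i$ is never sampled, so we omit such indices from all sums. We have
$$\sum_iu_iu_i^T=I,\qquad |u_i|^2\le Kp_i,$$
where $I$ has order $\mathrm{rank}(A)\le k$. Writing $b_i^T$ for the rows of $B^\perp$, define
$$M=(SU_A)^TSU_A=\sum_iw_iu_iu_i^T,\qquad G=(SU_A)^TSB^\perp=\sum_iw_iu_ib_i^T .$$

#### 6.3.1 Three lemmas

**Lemma 1.** *For either procedure, there are $\eta\in(0,1]$, an integer $L$ with $\eta L\ge r/3$, and random indices $J_1,\dots,J_L\in\{0\}\cup[m]$ with the following properties.*

*(a) Given $w$, the $J_t$ are independent, and $\Pr[J_t=i\mid w]=\eta p_iw_i$ for $i\in[m]$.*

*(b) For $0\le t<L$ and $i\in[m]$, we have $\Pr[J_{t+1}=i\mid J_1,\dots,J_t]\ge\eta p_i/2$.*

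*Proof.* For Exactly($r$), take $\eta=1$ and $L=\lceil r/2\rceil$. Choose positions $s_1,\dots,s_L$ uniformly from $[r]$, independently of each other and of the sample, and put $J_t=i_{s_t}$. Row $i$ occupies $rp_iw_i$ of the $r$ positions, which gives (a).

Now condition on $s_1,\dots,s_t$ and $J_1,\dots,J_t$. Since $t<r/2$, the position $s_{t+1}$ is new with probability at least $1/2$, and the index at a new position still has distribution $p$. Averaging over $s_1,\dots,s_t$ gives (b).

For Expected($r$), take $\eta=1/(3m)$ and $L=mr$. Since $p_iw_i\le\max\{p_i,1/r\}\le1$, the probabilities in (a) sum to at most $1/3$. Define the $J_t$ by (a), assigning the remaining probability, at least $2/3$, to the value $0$.

To prove (b), fix $i$ with $p_i>0$ and a history $H=\{J_1=j_1,\dots,J_t=j_t\}$. By (a),
$$\Pr[H\text{ and }J_{t+1}=i]=\eta p_i\,\mathbf E[w_i\mathbf 1_H]=\eta p_i\Pr[H\mid i\text{ kept}].$$
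It thus suffices to show that $\Pr[H\mid i\text{ kept}]\ge\frac12\Pr[H]$. This is trivial if $q_i=1$.

Otherwise $q_i=rp_i$. Fix the decisions on all other rows, and change row $i$ from dropped to kept. In each draw, this moves probability $\eta/r=1/(3L)$ from the value $0$ to the value $i$ and changes nothing else. Since $0$ had probability at least $2/3$, each of the $t$ factors of $\Pr[H\mid w]$ retains at least a fraction $1-1/(2L)$ of its value. Their product retains at least a fraction $(1-1/(2L))^L\ge1/2$. Averaging over the other rows gives $\Pr[H\mid i\text{ kept}]\ge\frac12\Pr[H\mid i\text{ dropped}]$. The claim follows because $\Pr[H]$ is a weighted average of these two conditional probabilities. ⋄

The next lemma takes the place of matrix concentration.

**Lemma 2.** *For either procedure, $\Pr[\lambda_{\min}(M)\le1/8]\le k\,e^{-r/(12K)}$.*

*Proof.* Take $\eta$, $L$, and $J_1,\dots,J_L$ from Lemma 1, and put $\alpha=\eta/K\le1$. Define
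$$Y_0=0,\qquad Y_i=\frac{u_iu_i^T}{Kp_i},\qquad P_0=I,\qquad P_{t+1}=(I-Y_{J_{t+1}})P_t .$$
Since $0\preceq Y_i\preceq I$, every vector $x$ satisfies $|(I-Y_i)x|^2\le|x|^2-x^TY_ix$. By (b),
$$\mathbf E[Y_{J_{t+1}}\mid J_1,\dots,J_t]\succeq\sum_i\frac{\eta p_i}{2}Y_i=\frac\alpha2I .$$
The columns of $P_t$ are determined by $J_1,\dots,J_t$. Applying these two facts to each column gives $\mathbf E\|P_{t+1}\|_F^2\le(1-\alpha/2)\,\mathbf E\|P_t\|_F^2$. Also, $\|P_0\|_F^2\le k$.

On the other hand, by (a), the factors of $P_L$ are independent given $w$, each with conditional mean $I-\sum_i\eta p_iw_iY_i=I-\alpha M$. Hence $\mathbf E[P_L\mid w]=(I-\alpha M)^L$, and Jensen's inequality yields
$$\mathbf E\big\|(I-\alpha M)^L\big\|_F^2\le\mathbf E\|P_L\|_F^2\le k(1-\alpha/2)^L\le k(1-\alpha/4)^{2L}.$$

If $M$ has an eigenvalue at most $1/8$, then
$$\big\|(I-\alpha M)^L\big\|_F^2\ge(1-\alpha/8)^{2L}\ge(1-\alpha/4)^L .$$
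By Markov's inequality, this has probability at most $k(1-\alpha/4)^L\le ke^{-\alpha L/4}\le ke^{-r/(12K)}$. ⋄

The last lemma is the standard variance computation for a sampled matrix product [4, 5].

**Lemma 3.** *For either procedure, $\mathbf E\|G\|_F^2\le K\mathcal Z^2/r$.*

*Proof.* We have $\sum_iu_ib_i^T=U_A^TB^\perp=0$. Thus $G$ is a sum of independent matrices of mean zero. For Exactly($r$), they are the $r$ matrices $u_{i_s}b_{i_s}^T/(rp_{i_s})$. For Expected($r$), they are the matrices $(w_i-1)u_ib_i^T$, where $\mathbf E(w_i-1)^2=1/q_i-1\le1/(rp_i)$. In both cases, adding the second moments gives
$$\mathbf E\|G\|_F^2\le\sum_i\frac{|u_i|^2|b_i|^2}{rp_i}\le\frac Kr\mathcal Z^2. \qquad ⋄$$

#### 6.3.2 Proof of Equations (4), (5), and (6)

By (3) and Lemma 2, $\lambda_{\min}(M)>1/8$ with probability at least $0.9$. By (3), Lemma 3, and Markov's inequality, $\|G\|_F^2\le5K\mathcal Z^2/r\le\epsilon^2\mathcal Z^2/64$ with probability at least $0.8$. Both events hold with probability at least $0.7$, and we now assume that they do.

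Define $\Delta$ by $A(\tilde X_{opt}-X_{opt})=U_A\Delta$, so that $B-A\tilde X_{opt}=B^\perp-U_A\Delta$. The sampled residual $S(B^\perp-U_A\Delta)$ is orthogonal to the column space of $SA$, which is that of $SU_A$. This says that $M\Delta=G$. Therefore
$$\|\Delta\|_F\le8\|G\|_F\le\epsilon\mathcal Z .$$

Since $U_A^TB^\perp=0$, we have $\|B-A\tilde X_{opt}\|_F^2=\mathcal Z^2+\|\Delta\|_F^2$, which proves (4).

The row space of $SA$ is contained in that of $A$, so the columns of $\tilde X_{opt}-X_{opt}$ lie in the row space of $A$. Hence $\sigma_{\min}(A)\|\tilde X_{opt}-X_{opt}\|_F\le\|\Delta\|_F$, which proves (5).

Finally, $U_AU_A^TB=AX_{opt}$, so the additional hypothesis gives
$$\mathcal Z^2=\|B\|_F^2-\|AX_{opt}\|_F^2\le(\gamma^{-2}-1)\|AX_{opt}\|_F^2\le(\gamma^{-2}-1)\,\sigma_{\max}^2(A)\,\|X_{opt}\|_F^2 .$$
Substituting this into (5) proves (6). ⋄

## 7 Conclusion

The relative-error guarantees of [5] follow from the normal equations, one variance computation, and two ways of averaging a product of contractions. The factor $\log k$ enters because the product starts at the identity, whose squared Frobenius norm can be as large as $k$.

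Two questions about the method remain.

- Does Lemma 1 have an equally short proof for dependent schemes, such as volume sampling? The proof of Lemma 2 uses the distribution of the sample only through properties (a) and (b).
- Can a similar argument bound the largest eigenvalue of $M$? Regression does not need such a bound, but spectral sparsification does.
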